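\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact Erasure of Anomalous Gauge Boson Masses in Symmergent Gravity, and QFT-GR Concord without Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symmergent gravity replaces the ultraviolet cutoff of an effective quantum field theory (QFT) by affine curvature. The gauge boson masses induced by the cutoff are then known to cancel up to a gauge-violating remainder of order $G_N$. We show that the same action, with no term added, has a sector in which the remainder is zero. For eleven or more gauge bosons and a generic gauge potential, the field equations force the affine and metric Ricci tensors to coincide, at any curvature. The anomalous term then acts only as a gauge condition, which we prove to be locally attainable by such potentials for all analytic fields. The number eleven is sharp. If the connection is also generic, the equations become exactly those of the gauge-invariant QFT coupled to general relativity (GR) with a metric $R^2$ term. Conversely, every analytic solution of that theory with positive gravitational coupling arises locally in this way, if and only if the loop factors are positive for at least one gauge boson and negative for at least three. The branch expanded in earlier work lies outside this sector. It has no scalaron, and it has a gradient instability that is not Planck suppressed.
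\end{abstract}

\section{Introduction}

A hard momentum cutoff $\Lambda_\wp$ gives gauge bosons masses and so breaks gauge invariance. Whether an action that lacks a gauge symmetry can still describe gauge-invariant physics is an old question. Three lines of work bear on it here.

The first line makes the breaking small. Starting from the setting of Sakharov \cite{sakharov}, Demir \cite{demir2019,demir2021} mapped $\Lambda_\wp^2g_{\mu\nu}$ to the Ricci tensor of an independent affine connection and solved for the connection in powers of $G_N$. The main result of \cite{demir2021} is that the anomalous masses then cancel up to ${\cal O}(G_N)$ gauge-violating terms, leaving a concord of the QFT with $R+R^2$ gravity. The later treatments \cite{demir2023,demir2024,bostan} refine the construction and keep a remainder of the same order. Applications to inflation \cite{cimdiker,bostan} and black holes \cite{pulice} drop the remainder.

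The second line reads the breaking as a gauge condition. Nambu \cite{nambu} showed this for electrodynamics with a constraint on $V_\mu V^\mu$. Chkareuli, Froggatt and Nielsen \cite{cfn} developed the idea for non-Abelian fields. The constraint on the vector fields there is a scalar one.

The third line concerns isometric embeddings. Regge and Teitelboim \cite{rt} wrote the metric as $\partial_\mu y\cdot\partial_\nu y$ and found equations weaker than Einstein's. Bustamante, Debbasch and Brachet \cite{bdb} observed that the two sets of equations agree for free embeddings in the sense of Nash \cite{nash}, which need fourteen dimensions. Local analytic embeddings exist in ten dimensions \cite{janet}. Generic maps that are not free were studied by Gromov \cite{gromov} and De Leo \cite{deleo} by counting derivatives.

The present work takes the action of the first line unchanged and analyzes it with ideas from the other two. The gauge-variant tensor $c_V{\rm tr}[V_\mu V_\nu]$ has only ten components. A large enough gauge group can vary all of them, so this tensor behaves as a Lagrange multiplier, and what it multiplies is the anomalous mass matrix. The outcome is stated in Theorems \ref{thm:erase} and \ref{thm:concord}. They replace the ${\cal O}(G_N)$ remainder of \cite{demir2021} by zero, remove the restriction to sub-Planckian curvature, and determine the gauge sectors for which this happens. As in \cite{demir2021}, the effective action is treated classically.

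Sec.~\ref{sect:action} derives three exact relations from the action. Sec.~\ref{sect:hownot} shows that the remainder cannot be neglected on the usual branch. Sec.~\ref{sect:rigid} makes the word ``generic'' precise. Sec.~\ref{sect:erase} proves the exact erasure in six steps. Sec.~\ref{sect:concord} proves the exact concord and discusses its features, including the case of the Standard Model (SM). Sec.~\ref{sect:conc} concludes and lists what remains open.

\section{The Symmergent Action and Its Exact Relations}
\label{sect:action}

The metric has signature $(+,-,-,-)$ and Ricci tensor $R_{\mu\nu}$. The torsion-free connection $\Gamma$ has Ricci tensor $\bR_{\mu\nu}=\partial_\alpha\Gamma^\alpha_{\mu\nu}-\partial_\nu\Gamma^\alpha_{\alpha\mu}+\cdots$, and $\bR=g^{\mu\nu}\bR_{\mu\nu}$. Before any expansion, the action of \cite{demir2021} is
\begin{equation}
S=S_{\rm QFT}[g,V,\psi]+\int d^4x\sqrt{-g}\,\big\{-F(\bR,\phi)+W_{\mu\nu}\bM^{\mu\nu}\big\},
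\label{S}
\end{equation}
where
\begin{gather}
F(\bR,\phi)=\frac14\Big(\sum_ic_{\psi_i}m_i^2+c_\phi\phi^\dagger\phi\Big)\bR+\frac{c_\varnothing}{16}\bR^2,\\
W_{\mu\nu}=\ip{V_\mu}{V_\nu}\equiv\frac12\sum_ac_aV^a_\mu V^a_\nu,\qquad
\bM_{\mu\nu}=\bR_{(\mu\nu)}-R_{\mu\nu}.
\end{gather}
Here $\psi$ denotes all matter fields, including the scalars $\phi$. The action $S_{\rm QFT}$ contains the classical and logarithmic terms. It is local, gauge invariant and independent of $\Gamma$. The number $c_a$ is the loop factor $c_V$ of the gauge factor containing the generator $a$, so $c_a\bM^{\mu\nu}$ is the anomalous mass matrix of $V^a$.

Gauge factors with $c_V=0$ are spectators. Let $\mathfrak g$ be the Lie algebra of the other factors. The form $\ip{\cdot}{\cdot}$ on $\mathfrak g$ is invariant and nondegenerate, with $n_+$ positive and $n_-$ negative directions. We put $N=n_++n_-$. Gauge transformations act as $V^U_\mu=U^{-1}V_\mu U+U^{-1}\partial_\mu U$.

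The concord sought in \cite{demir2021} is the gauge-invariant metric theory
\begin{equation}
S_0=S_{\rm QFT}[g,V,\psi]-\int d^4x\sqrt{-g}\,F(R,\phi).
\label{S0}
\end{equation}
With
\begin{equation}
f=\partial F/\partial\bR,\qquad \bQ_{\mu\nu}=fg_{\mu\nu}-W_{\mu\nu},
\end{equation}
three relations hold without approximation.
\begin{enumerate}[(1)]
\item Since $F$ is quadratic in $\bR$, and $R=\bR-\bM^\mu{}_\mu$,
\begin{equation}
S-S_0=\int d^4x\sqrt{-g}\,\Big\{-\bQ^{\mu\nu}\bM_{\mu\nu}+\frac{c_\varnothing}{16}(\bM^\mu{}_\mu)^2\Big\}.
\label{split}
\end{equation}

\item Under $\delta V_\mu=\partial_\mu\epsilon+[V_\mu,\epsilon]$ the commutator drops out of $\delta W_{\mu\nu}$, because the form is invariant:
\begin{equation}
\delta W_{\mu\nu}=2\ip{V_{(\mu}}{\partial_{\nu)}\epsilon}
=2\partial_{(\mu}\ip{V_{\nu)}}{\epsilon}-2\ip{\partial_{(\mu}V_{\nu)}}{\epsilon}.
\label{dW}
\end{equation}
When $\psi$ is transformed too, nothing else in (\ref{S}) changes. A solution is stationary under every such variation with compactly supported $\epsilon$. Hence it obeys the $N$ equations
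\begin{equation}
\partial_\mu\big(\sqrt{-g}\,\bM^{\mu\nu}V^a_\nu\big)=0 .
\label{noether}
\end{equation}
No coupling constant appears in them.

\item Put $q^{\mu\nu}=\sqrt{-g}\,\bQ^{\mu\nu}$. Varying $\Gamma$ gives ${}^\Gamma\nabla_\lambda q^{\mu\nu}=\delta_\lambda^{(\mu}\,{}^\Gamma\nabla_\rho q^{\nu)\rho}$. The trace shows that the right side vanishes, so
\begin{equation}
{}^\Gamma\nabla_\lambda\big(\sqrt{-g}\,\bQ^{\mu\nu}\big)=0 .
\label{gammaeq}
\end{equation}
This does not require $\bQ$ to be invertible.
\end{enumerate}

\section{How Not to Integrate Out the Affine Connection}
\label{sect:hownot}

The expansion in \cite{demir2021} assumes $\bQ_{\mu\nu}\simeq g_{\mu\nu}/16\pi G_N$, and so it is centered on $V_\mu=0$. Set $V_\mu=0$, keep $\phi$ at its vacuum value, and take neutral matter whose stress tensor has trace $T$. By (\ref{gammaeq}), $\Gamma$ is the Levi-Civita connection of $fg_{\mu\nu}$. The trace of the metric equation is $f\bR-2F=T/2$, which gives
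\begin{equation}
\bR=-8\pi G_NT,\qquad e^\sigma\equiv16\pi G_Nf=1-16\pi^2c_\varnothing G_N^2T .
\label{palatini}
\end{equation}
The curvature is fixed algebraically, as is familiar from Palatini gravity \cite{sf}. The scalaron of $S_0$ is therefore absent on this branch.

The mass matrix does not vanish either. The conformal transformation law of the Ricci tensor gives
\begin{equation}
\bM_{\mu\nu}=-\nabla_\mu\nabla_\nu\sigma-\tfrac12g_{\mu\nu}\Box\sigma
+\tfrac12\partial_\mu\sigma\partial_\nu\sigma-\tfrac12g_{\mu\nu}(\partial\sigma)^2 .
\end{equation}
Take $c_\varnothing\ne0$ and a spatially flat dust universe with $|\sigma|\ll1$. To leading order $a\propto t^{2/3}$ and $\sigma\propto t^{-2}$. In an orthonormal frame,
\begin{equation}
\bM_{00}=-\frac32\Big(\ddot\sigma+\frac{\dot a}{a}\dot\sigma\Big)=-\frac{7\sigma}{t^2},\qquad
\bM_{ij}=\frac12\Big(\ddot\sigma+5\frac{\dot a}{a}\dot\sigma\Big)\delta_{ij}=-\frac{\sigma}{3t^2}\delta_{ij}.
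\end{equation}
A short longitudinal photon wave along $z$ has the Lagrangian $\frac12{\cal E}^2+\alpha V_0^2+\beta V_z^2$, where ${\cal E}=\dot V_z-\partial_zV_0$ and $\beta/\alpha=\bM_{zz}/\bM_{00}=1/21$. Its equations are $\partial_z{\cal E}=-2\alpha V_0$ and $\dot{\cal E}=2\beta V_z$. They combine into
\begin{equation}
\ddot{\cal E}+\tfrac1{21}\,\partial_z^2{\cal E}=\text{terms with fewer derivatives}.
\label{elliptic}
\end{equation}
This equation is elliptic. Short waves of wave number $k$ grow at the rate $k/\sqrt{21}$, in which $G_N$, $c_V$ and $c_\varnothing$ have all canceled. A small mass matrix is thus not enough, and we look for solutions on which it is zero.

\section{Rigid vs.\ Non-Rigid Fields: Counting of Derivatives}
\label{sect:rigid}

Equations (\ref{noether}) and (\ref{gammaeq}) are linear and homogeneous in $\bM$ and in $\bQ$, respectively. Each has ten unknowns, and each can be overdetermined. This suggests two definitions. By the $r$-jet of a field we mean its Taylor coefficients through order $r$.
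\begin{enumerate}[(1)]
\item For a symmetric density $P^{\mu\nu}$ put
\begin{equation}
J(P,V)=\partial_\mu(P^{\mu\nu}V_\nu)=(\partial_\mu P^{\mu\nu})V_\nu+P^{\mu\nu}\partial_{(\mu}V_{\nu)} .
\label{J}
\end{equation}
The potential $V$ is {\it rigid} at $x$ if, for some $r$, the vanishing of the $(r-1)$-jet of $J(P,V)$ at $x$ implies $P(x)=0$. For each $r$ this is a rank condition on the $r$-jet of $V$ alone.

\item The connection $\Gamma$ is {\it rigid} at $x$ if the algebraic equations $[{}^\Gamma\nabla_\alpha,{}^\Gamma\nabla_\beta]\,q^{\mu\nu}=0$ at $x$ imply $q(x)=0$ for a symmetric density $q$. This is a maximal-rank condition on the curvature tensor.
\end{enumerate}
For example, $V$ is rigid with $r=1$ if the fourteen vectors $V_\mu$, $\partial_{(\mu}V_{\nu)}$ are independent in $\mathfrak g$. This is the analog of Nash's freeness \cite{nash,bdb}. The SM has only twelve gauge bosons, so we need a count of higher derivatives, in the spirit of \cite[Sec.~2.3.8]{gromov}.

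All sets of jets below are semialgebraic, or globally subanalytic once the base point and the group element are confined to compact sets. The dimension of such a set does not increase under projection or closure. It is at most the dimension of a projection plus the largest dimension of a fiber \cite{vdm}. From here on we number the coordinates $x^1,\dots,x^4$, with no causal meaning attached to them.

\begin{lemma}
\label{lem:V}
For $N\ge11$, the potentials on a chart that are rigid at every point contain an open dense set in the Whitney $C^\infty$ topology. For $N\le10$, an analytic potential with a generic $1$-jet at $x$ is not rigid at $x$.
\end{lemma}

\begin{proof}
Fix an $r$-jet of $P$ with $P(x)\neq0$, and choose a constant covector $\zeta$ with $P^{\mu\nu}(x)\zeta_\nu\ne0$. For $V_\nu=v\,\zeta_\nu$, prescribing $J$ is an ordinary differential equation for $v$ along a nonzero vector field. So the linear map from $r$-jets of $V$ to $(r-1)$-jets of $J$ is onto, and its kernel has codimension $N\binom{r+3}{4}$. The jet of $P$ has $10\binom{r+4}{4}$ parameters. The jets of $V$ that fail the test at order $r$ therefore have codimension at least
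\begin{equation}
N\binom{r+3}{4}-10\binom{r+4}{4}=\binom{r+3}{4}\frac{(N-10)r-40}{r}.
\end{equation}
For $N\geq11$ and $r=41$ this exceeds four. By Thom's jet transversality theorem \cite{gg}, the potentials whose jets avoid the closure of this set are open and dense.

For $N\le10$, append $10-N$ analytic one-forms to $V$ so that the ten vectors $V_\mu$, $\partial_{(i}V_{j)}$ with $i,j\le3$ are independent at $x$. This is possible for a generic $1$-jet. Then $J=0$ expresses $P^{ij}$ and $\partial_\mu P^{\mu\nu}$ linearly through the four components $P^{4\nu}$. The result is a Cauchy--Kovalevskaya system for $P^{4\nu}$, whose initial data may be chosen nonzero.
\end{proof}

Analytic connections with prescribed Ricci tensor are known to exist \cite{om,gnw}. We need a rigid one.

\begin{lemma}
\label{lem:G}
Near any point of an analytic metric there is a rigid analytic connection with $\bR_{\mu\nu}=R_{\mu\nu}$.
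\end{lemma}

\begin{proof}
Put the point at $x=0$. Write $\Gamma={}^g\Gamma+C$, where ${}^g\Gamma$ is the Levi-Civita connection and $C^\lambda_{\lambda\mu}=0$. The condition is
\begin{equation}
\nabla_\lambda C^\lambda_{\mu\nu}=C^\rho_{\mu\lambda}C^\lambda_{\nu\rho}.
\label{Ceq}
\end{equation}
Let the only nonzero components of $\bar C$ be $\bar C^{\mu+2}_{\mu\mu}=\kappa x^{\mu+1}$, with indices modulo four and no sum. This tensor is traceless, and $\bar C^\lambda_{\mu\nu}$ does not depend on $x^\lambda$. Take the ten $C^4_{\mu\nu}$ as unknowns, equal to $\bar C^4_{\mu\nu}$ on $x^4=0$. Determine $C^1_{1\mu}$ from tracelessness, and set all other components equal to those of $\bar C$. Then (\ref{Ceq}) is a Cauchy--Kovalevskaya system. It gives $\partial_4C^4_{\mu\nu}(0)=0$, so its solution obeys $C=\bar C+{\cal O}(|x|^2)$.

The curvature at the origin is that of $g$ plus $\kappa{\cal R}$. The matrix of ${\cal R}$ in the plane $(\mu+1,\mu)$ has a single nonzero entry, in row $\mu+2$ and column $\mu$. This traceless matrix annihilates $q$ only if
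\[
\delta^\rho_{\mu+2}\,q^{\mu\nu}+\delta^\nu_{\mu+2}\,q^{\rho\mu}=0\quad\text{for all }\rho,\nu,
\]
that is, only if row $\mu$ of $q$ vanishes. The four planes together force $q=0$. Maximal rank is an open condition, so for large $\kappa$ the connection is rigid near the origin.
\end{proof}

The example also shows that the non-rigid curvature tensors form a proper algebraic subset. Rigidity is thus generic for connections, and for potentials when $N\ge11$. The configuration of Sec.~\ref{sect:hownot}, with $V=0$ and a metric connection, fails both tests.

\section{Exact Erasure of Anomalous Gauge Boson Masses by Rigid Potentials}
\label{sect:erase}

Let $\widehat S$ be the action (\ref{S}) with $W_{\mu\nu}$ replaced by an independent symmetric tensor $w_{\mu\nu}$ that is a gauge singlet. The action $\widehat S$ is exactly gauge invariant. Its gauge field equation is $\delta S_{\rm QFT}/\delta V=0$, with no anomalous mass or current. Does the gauge-variant action $S$ describe the same physics? For rigid potentials it does.

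\begin{theorem}
\label{thm:erase}
Let $N\geq11$, with any signs of the loop factors.
\begin{enumerate}[(a)]
\item On any region where $V$ is rigid, a smooth solution of $S$ has $\bM_{\mu\nu}=0$ exactly, and it solves $\widehat S$ with $w=W$.
\item Conversely, take an analytic solution of $\widehat S$. Take a point where $w$ is nondegenerate, with at most $n_+$ positive and at most $n_-$ negative directions. Near that point, a gauge transformation turns the solution into a solution of $S$ with rigid $V$ and $W=w$.
\end{enumerate}
\end{theorem}

Part (b) carries most of the work. It shows that the field equations are compatible with rigidity, and that rigidity puts no restriction on the gauge-invariant fields.

\medskip\noindent{\bf Step 1.} At $w=W$ the variations of the two actions are related by
\begin{equation}
\delta S=\delta\widehat S\big|_{\delta w=0}+\int d^4x\sqrt{-g}\;\bM^{\mu\nu}\delta W_{\mu\nu}.
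\end{equation}
The $w$ equation of $\widehat S$ is $\bM=0$. Hence the solutions of $S$ with $\bM=0$ are precisely the solutions of $\widehat S$ with $w=W$. If $V$ is rigid, (\ref{noether}) gives $\bM=0$. This proves (a).

For (b) we are given analytic $V$ and $w$ near $x=0$. We must find $U$ such that $A=V^U$ is rigid and
\begin{equation}
E_{\mu\nu}\equiv\ip{A_\mu}{A_\nu}-w_{\mu\nu}=0 .
\label{E}
\end{equation}
For an Abelian group and $V=0$, (\ref{E}) is the isometric embedding equation. We adapt Janet's method \cite{janet} to arbitrary gauge groups and field strengths.

\medskip\noindent{\bf Step 2.} We use the following fact repeatedly. Let $L(\partial)$ be a matrix of homogeneous constant-coefficient operators. Let it act between vectors of homogeneous polynomials, with the degrees of the components matched to the orders of its entries. {\it If the matrix $L(\zeta)$ is onto for one covector $\zeta$, then $L(\partial)$ is onto.} Indeed, under the pairing $(a,b)\mapsto a(\partial)b|_{x=0}$, the transpose of $L(\partial)$ is multiplication by the polynomial matrix $L(\zeta)^T$. That matrix is injective for a dense set of $\zeta$, so the multiplication is injective.

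By a preliminary gauge transformation we arrange $V(0)=0$. The hypothesis on $w$ lets us choose $e_\mu\in\mathfrak g$ with $\ip{e_\mu}{e_\nu}=w_{\mu\nu}(0)$. Their span $\ft$ is nondegenerate, so $\mathfrak g=\ft\oplus\ft^\perp$. Write
\begin{equation}
U=e^\Theta,\qquad\Theta=e_\mu x^\mu+\sum_{k\geq2}\big(\xi^{(k)}+u^{(k)}\big),
\end{equation}
where $\xi^{(k)}$ takes values in $\ft$ and $u^{(k)}$ in $\ft^\perp$. A superscript $(k)$ denotes the homogeneous part of degree $k$. We put $\xi_\mu=\ip{e_\mu}{\xi}$, and we call the pair $(\xi^{(k+1)},u^{(k)})$ {\it level $k$}.

Let $H_{\mu\nu}=\partial_{(\mu}A_{\nu)}$, and let $h_{\mu\nu}$ be the $\ft^\perp$ part of $H_{\mu\nu}(0)$. We shall arrange that
\begin{equation}
\text{the six vectors }h_{ij},\ 1\le i\le j\le3,\ \text{have an invertible Gram matrix}.
\label{gram}
\end{equation}
Under this condition the operator
\begin{equation}
L_h(\xi,u)_{\mu\nu}=2\partial_{(\mu}\xi_{\nu)}-2\ip{h_{\mu\nu}}{u}
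\end{equation}
is onto in every degree. The reason is that at $\zeta=dx^4$ the $ij$ components can be prescribed through $u$, and then the $4\nu$ components through $\xi$.

\medskip\noindent{\bf Step 3.} We solve (\ref{E}) through degree two. The choice of $e_\mu$ gives $E^{(0)}=0$. Next, $E^{(1)}_{\mu\nu}$ is $2\partial_{(\mu}\xi^{(2)}_{\nu)}$ plus known terms, and the Christoffel formula determines $\xi^{(2)}$. In degree two,
\begin{equation}
E^{(2)}_{\mu\nu}=2\partial_{(\mu}\xi^{(3)}_{\nu)}+\ip{\partial_\mu u^{(2)}}{\partial_\nu u^{(2)}}+\text{terms at most linear in }u^{(2)}.
\end{equation}
Put $u^{(2)}=\kappa\tilde u$ and $\xi^{(3)}=\kappa^2\tilde\xi$, and divide by $\kappa^2$. At $1/\kappa=0$ only the first two terms survive, and they cancel for
\begin{equation}
\tilde u=\frac12\sum_{b=1}^6\nu_b\,\ell_b^2,\qquad
\tilde\xi_\mu=-\frac16\sum_{b=1}^6\ip{\nu_b}{\nu_b}\,\ell_b^3\,\partial_\mu\ell_b .
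\end{equation}
Here the $\nu_b\in\ft^\perp$ are mutually orthogonal and non-null, and the $\ell_b$ are the linear forms $x^i$ and $x^i+x^j$ with $i,j\le3$, $i<j$.

The Hessian $\tilde h_{\mu\nu}=\partial_\mu\partial_\nu\tilde u$ satisfies (\ref{gram}), since the $\ell_b^2$ form a basis of the quadratic forms in three variables. The linearization of the equation at this solution is $L_{\tilde h}\big(\delta\tilde\xi_\mu+\ip{\partial_\mu\tilde u}{\delta\tilde u},\,\delta\tilde u\big)$, which is onto. The implicit function theorem gives a solution of $E^{(2)}=0$ for large finite $\kappa$. Since $h/\kappa\to\tilde h$, it satisfies (\ref{gram}).

\medskip\noindent{\bf Step 4.} For $k\geq3$, $E^{(k)}$ involves no level above $k$, because $\ip{e_\mu}{\partial_\nu u^{(k+1)}}=0$. Terms quadratic in level $k$ have degree at least $2k-2>k$. The linear terms follow from (\ref{dW}) with $\epsilon=U^{-1}\delta U$. Thus
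\begin{equation}
E^{(k)}=L_h(\xi',u^{(k)})+\text{terms of lower level},
\label{Ek}
\end{equation}
where $\xi'$ is $\xi^{(k+1)}$ plus a term linear in $u^{(k)}$. So $E^{(k)}=0$ is always solvable. With $d_k=\binom{k+3}{3}$, its solutions form an affine space of dimension
\begin{equation}
4d_{k+1}+(N-4)d_k-10d_k\ \geq\ (N-10)d_k .
\end{equation}
Formal power series solutions of (\ref{E}) therefore exist. Their $(r+1)$-jets fill a set of dimension at least
\begin{equation}
(N-10)\sum_{k=3}^rd_k=\frac{N-10}{24}\,r^4+{\cal O}(r^3).
\label{good}
\end{equation}

\medskip\noindent{\bf Step 5.} We now show that the non-rigid solutions are far fewer. Consider the $(r+1)$-jets of $U$, at points $p$ near $0$, for which the $r$-jet of $E$ vanishes. Require their $2$-jets to lie in a small neighborhood of the one in Step 3, so that (\ref{gram}) holds at $p$. Let $B_r$ be the set of these jets for which $A$ fails the rigidity test at order $r$. We claim that
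\begin{equation}
\dim B_r={\cal O}(r^3).
\label{bad}
\end{equation}

A jet in $B_r$ comes with a density $P$ such that $P^{(0)}\neq0$ and $J(P,A)$ vanishes through degree $r-1$. Fix $p$, the data through level two, and $P^{(0)}$. The number of these parameters does not depend on $r$. Use the notation of Step 2 centered at $p$, and assign $P^{(k-2)}$ to level $k$.

For $3\le k\le r$ consider three equations: $E^{(k)}=0$, the $\ft$ part of $J^{(k-3)}=0$, and the $\ft^\perp$ part of $J^{(k-2)}=0$. By (\ref{J}) and (\ref{Ek}) they contain no level above $k$, and they are affine in level $k$. Given the lower levels, the difference $(\xi',u,P)$ of two solutions satisfies
\begin{equation}
L_h(\xi',u)=0,\qquad\partial_\mu P^{\mu\nu}=0,\qquad
P^{(0)\mu\nu}\partial_\mu\partial_\nu u+P^{\mu\nu}h_{\mu\nu}=0 .
\label{square}
\end{equation}
In the last equation a term proportional to $\partial_\mu P^{\mu\nu}$ has been removed by means of the middle one.

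The system (\ref{square}) has $N+10$ equations for $N+10$ unknowns. Choose $\zeta$ close to $dx^4$ with $P^{(0)\mu\nu}\zeta_\mu\zeta_\nu\ne0$. Then (\ref{gram}) still holds when $i,j$ refer to a basis of the hyperplane $\ker\zeta$. Replace $\partial$ by $\zeta$ in (\ref{square}). The middle equation says that $P$ has only components $P^{ij}$. The last gives $u=-P^{ij}h_{ij}/P^{(0)\mu\nu}\zeta_\mu\zeta_\nu$. The first, restricted to the hyperplane, then gives $\ip{h_{lm}}{h_{ij}}P^{ij}=0$. Hence $P=0$ and $u=0$, and finally $\xi'=0$.

The symbol is thus invertible, and by Step 2 the operator in (\ref{square}) is onto. The dimension of its kernel is therefore
\begin{equation}
4(d_{k+1}-d_{k-3})+(N-14)(d_k-d_{k-2})={\cal O}(k^2).
\end{equation}
Summing over $k\leq r$, and adding the ${\cal O}(r^3)$ coefficients of $u^{(r+1)}$, proves (\ref{bad}).

The closure of $B_r$ obeys the same bound. Since $N\geq11$, (\ref{good}) exceeds it for large $r$. So some formal solution $\widehat U$ has its $(r+1)$-jet outside the closure of $B_r$. Any true solution of (\ref{E}) with this jet is rigid throughout a neighborhood of $0$.

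\medskip\noindent{\bf Step 6.} It remains to find an analytic solution that agrees with $\widehat U$ to any prescribed order. We build it successively on the slices $\Sigma_n=\{x^{n+1}=\dots=x^4=0\}$, starting from $U(0)=1$. Suppose the components of (\ref{E}) along $\Sigma_{n-1}$ have been solved there, in agreement with $\widehat U$ to as high an order as we wish. Put $t=x^n$ and let $i,j<n$.

The field strength $A_{ti}=U^{-1}V_{ti}U$ contains no derivative of $U$, and
\begin{equation}
\partial_tA_i=\partial_iA_t+A_{ti}-[A_t,A_i].
\label{struct}
\end{equation}
Using this and the invariance of the form, we find
\begin{align}
K_{ij}&\equiv\partial_tE_{ij}-2\partial_{(i}E_{j)t}\nonumber\\
&=-2\ip{H_{ij}}{A_t}+\ip{A_i}{A_{tj}}+\ip{A_j}{A_{ti}}-\partial_tw_{ij}+2\partial_{(i}w_{j)t}.
\end{align}
On $t=0$, the conditions $E_{tt}=E_{ti}=K_{ij}=0$ are algebraic equations for $A_t$. Their gradients are $2A_t$, $A_i$ and $-2H_{ij}$, which are independent at the origin by (\ref{gram}). Complete them to a square system with invertible Jacobian by linear conditions $\lambda(A_t)=\pi$. Here $\lambda$ is a constant linear map, and $\pi$ is a high-order Taylor polynomial on $\Sigma_n$ of $\lambda(A_t)$ evaluated on $\widehat U$. The implicit function theorem gives analytic initial values of $A_t$, and hence of $\partial_t\Theta$.

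Evolve these data by
\begin{equation}
\partial_tE_{tt}=0,\quad\partial_tE_{ti}=0,\quad
\partial_tK_{ij}+\partial_i\partial_jE_{tt}=0,\quad\partial_t\big(\lambda(A_t)-\pi\big)=0 .
\label{evol}
\end{equation}
By (\ref{struct}), the only third derivatives of $\Theta$ in $\partial_tK_{ij}$ occur in $-2\ip{\partial_i\partial_jA_t}{A_t}$. They cancel against those in $\partial_i\partial_jE_{tt}$. So (\ref{evol}) is of second order. The coefficient of $\partial_tA_t$ in it is the invertible Jacobian above, and the Cauchy--Kovalevskaya theorem applies.

The first two equations keep $E_{tt}$ and $E_{ti}$ zero. The third then keeps $K_{ij}$ zero, so $\partial_tE_{ij}=0$ and $E_{ij}=0$. The series $\widehat U$ satisfies the same equations and initial conditions to high order. Each Taylor coefficient of the solution depends on only finitely many coefficients of the data and of $\pi$. The solution can therefore be made to agree with $\widehat U$ to any prescribed order on $\Sigma_n$. The case $n=4$ completes the proof of Theorem \ref{thm:erase}. \hfill$\square$

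\medskip
Thus, for rigid potentials, the gauge-variant term in (\ref{S}) sets the anomalous mass matrix to zero and fixes the gauge by $W_{\mu\nu}=w_{\mu\nu}$. No expansion in $G_N$ or in curvature has been made.

\section{QFT-GR Concord without Remainder}
\label{sect:concord}

Rigidity of the connection now fixes the gravitational dynamics as well.

\begin{theorem}
\label{thm:concord}
Let $N\geq11$.
\begin{enumerate}[(a)]
\item On any region where $V$ and $\Gamma$ are rigid, a smooth configuration solves $S$ if and only if $(g,V,\psi)$ solves $S_0$ and
\begin{equation}
\bR_{(\mu\nu)}(\Gamma)=R_{\mu\nu}(g),\qquad\ip{V_\mu}{V_\nu}=f(R,\phi)\,g_{\mu\nu}.
\label{sector}
\end{equation}
\item If $n_+\geq1$ and $n_-\geq3$, every analytic solution of $S_0$ with $f>0$ arises in this way near each point, up to a gauge transformation. Otherwise no solution with $f>0$ does.
\end{enumerate}
\end{theorem}

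\begin{proof}
For a solution of $S$, (\ref{noether}) and the rigidity of $V$ give $\bM=0$. Likewise, (\ref{gammaeq}) and the rigidity of $\Gamma$ give $\bQ=0$. These are the two equations (\ref{sector}). The difference (\ref{split}) is quadratic in $(\bQ,\bM)$, so all its first variations vanish when (\ref{sector}) holds. In that case $S$ is stationary exactly when $S_0$ is. This proves (a).

For (b), take $\Gamma$ from Lemma \ref{lem:G} and put $w=fg$. The identity (\ref{split}) also holds for $\widehat S$, with $\bQ=fg-w$, so this configuration solves $\widehat S$. The tensor $w$ has one positive and three negative directions, and Theorem \ref{thm:erase}(b) applies. Conversely, the second equation in (\ref{sector}) with $f>0$ exhibits a subspace of $\mathfrak g$ of signature $(1,3)$.
\end{proof}

\begin{table}[ht]
\centering
\caption{\label{tab} Three sectors of the single action (\ref{S}).}
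\begin{tabular}{|l|l|l|}
\hline
Sector & Mass matrix $\bM_{\mu\nu}$ & Dynamics\\
\hline\hline
$V=0$, $\bQ$ invertible & ${\cal O}(G_N)$, nonzero in general & Palatini gravity, instability (\ref{elliptic})\\\hline
$V$ rigid & $0$ & gauge-invariant theory $\widehat S$\\\hline
$V$ and $\Gamma$ rigid & $0$ & QFT-GR concord $S_0$\\\hline
\end{tabular}
\end{table}

The sectors are compared in Table \ref{tab}. The exact concord has the following features.
\begin{enumerate}
\item It is closed under perturbations. Expand a solution of $S$ about a solution with rigid $V$ and $\Gamma$. The lowest nonvanishing order of $\bM$ would satisfy (\ref{noether}) with the background potential, so it must vanish. The same argument applies to $\bQ$ and (\ref{gammaeq}). Hence $(g,V,\psi)$ obeys the equations of $S_0$ at every order. In particular, the unstable longitudinal field of (\ref{elliptic}) does not occur. The undetermined components of $\Gamma$ do not enter these equations.

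\item It holds at any curvature. The high-curvature regime was left open in \cite{demir2021}, where new geometrical fields were expected to couple to matter and feed the gauge anomaly. Theorem \ref{thm:concord} shows that this does not happen for rigid fields.

\item The $R^2$ term is a metric one, so the scalaron is present when $c_\varnothing\ne0$. Starobinsky inflation \cite{cimdiker,bostan} and vacuum black holes with varying $R$ \cite{pulice} need this field, and (\ref{palatini}) excludes it at $V=0$. Under the sign condition of Theorem \ref{thm:concord}(b), such analytic solutions of $S_0$ are locally exact solutions of the full action wherever $f>0$. Their potential is pure gauge but nonzero.

\item The metric is a composite of the gauge potentials, $g_{\mu\nu}=\ip{V_\mu}{V_\nu}/f$. At low curvature $f\simeq1/16\pi G_N$, so $G_NW_{\mu\nu}$ is not small, even when all field strengths vanish. This explains why the sector is invisible in the expansion in $G_N$. The equation $\bQ=0$ was considered in \cite{demir2024} at $V=0$. There it forces $f=0$ and brings back the cutoff terms.

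\item The relation between cutoff and metric curvature is a field equation. The derivation of (\ref{noether}) used only that $\bR_{\mu\nu}$ is a gauge singlet. If $\Lambda_\wp^2g_{\mu\nu}$ is promoted to any singlet symmetric tensor $X_{\mu\nu}$ in place of $\bR_{(\mu\nu)}$ in (\ref{S}), a rigid potential forces $X_{\mu\nu}=R_{\mu\nu}$. If $X_{\mu\nu}$ is an unconstrained field, its own equation is $\bQ=0$, and Theorem \ref{thm:concord} holds with no connection at all.

\item The SM has $N=12$, so Theorem \ref{thm:erase} applies to it. The SM loop factors tabulated in \cite{demir2021} are all positive, however. By Theorem \ref{thm:concord}(b), the exact concord then needs new physics that makes $c_V$ negative for at least three gauge bosons. A hidden $SU(2)$ with $c_V<0$ is enough. In the one-loop formula of \cite{demir2023}, $c_V$ is negative when bosons outnumber fermions among the charged fields. Symmergence already needs new fields to induce $G_N$, and the sign condition is a further requirement on them.

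\item Weaker sign conditions suffice if $\Gamma$ is not required to be rigid. Let $\Gamma={}^g\Gamma$, and let $\bQ$ be covariantly constant. Then $\bM=0$, and $\bQ^{\mu\nu}\delta\bM_{\mu\nu}$ is a divergence. By (\ref{split}), a solution of $S_0$ then solves $\widehat S$ with $w=fg-\bQ$. For $\bQ=f_0g$ with constant $f_0$, the factor $f-f_0$ can be given either sign. So every analytic solution of $S_0$ is locally realized with rigid $V$ as soon as both signs occur among the $c_a$. If all $c_a$ have one sign, a Minkowski vacuum of $S_0$ is still realized locally with rigid $V$, by taking $w$ constant and definite.
\end{enumerate}

\section{Conclusion and Future Prospects}
\label{sect:conc}

For at least eleven gauge bosons, the symmergent action erases the anomalous masses exactly wherever the gauge potential is rigid. Where the connection is rigid too, it reproduces the QFT-GR concord with no remainder, including the scalaron. This sector contains every local analytic solution of the concord with $f>0$ precisely when $n_+\geq1$ and $n_-\geq3$.

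Several questions are not settled by these results.
\begin{itemize}
\item The first concerns loop factors of a single sign. The masses are still erased for rigid potentials, but $\bQ$ cannot vanish where $f\neq0$. The metric equation of $\widehat S$ then contains second derivatives of $\bQ$. We have not shown that this theory is stable or close to GR.

\item The second concerns the choice of sector. Rigidity is generic among field configurations, but non-rigid solutions exist, as Sec.~\ref{sect:hownot} shows. We have given no dynamical or quantum mechanism that selects the rigid ones.

\item The third concerns globality. Part (a) of each theorem holds for smooth fields on any region where the potential is defined. Part (b) is local and analytic. A global version must address the topology of spacetime and of the gauge bundle.

\item The fourth concerns other cutoff effects. Like \cite{demir2021}, we keep the mass term as the only gauge-variant operator. Operators such as $(\nabla\cdot V)^2$ or $V^4$ would add a source to (\ref{noether}). They would not be negligible at the large potentials in (\ref{sector}), and they must be removed by other means.
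\end{itemize}

\end{document}
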